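\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\title{Double hypersurfaces and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorem that smooth double cubics
and double quartics of index one and dimension at least $7$ are
birationally superrigid. The proof does not use the
$8n^{2}$-inequality. It applies to every smooth double cover of index
one of a smooth hypersurface $V\subset\mathbb{P}^{n}$ with
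$n\geqslant 7$ and $\deg(V)\leqslant n-4$.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

Fix a smooth hypersurface\footnote{We work with complex projective
varieties.} $V\subset\mathbb{P}^{n}$ of degree $d$ and a smooth divisor
$R\in|\mathcal{O}_{V}(2r)|$, and consider the double cover
$\psi:X\to V$ with branch divisor $R$. The Hurwitz formula gives
$$
K_{X}\sim\psi^{*}\big(\mathcal{O}_{V}(d+r-n-1)\big).
$$
We assume throughout that $d+r=n$, so that $X$ is a Fano variety of
index one and degree $2d$. Pukhlikov showed in \cite{Pu00} that a
general such variety is birationally superrigid\footnote{As in
\cite{Ch06}, this means two things. Every birational map from $X$ to a
terminal $\mathbb{Q}$-factorial Fano variety of Picard rank $1$ is an
isomorphism, and no birational model of $X$ is fibered over a base of
positive dimension into varieties of negative Kodaira dimension. In
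particular, $X$ is nonrational and
$\mathrm{Bir}(X)=\mathrm{Aut}(X)$.} when $n\geqslant 5$. For cubics and
quartics, Cheltsov removed the generality assumption in \cite{Ch06}.

\begin{theorem}
\label{theorem:Cheltsov}
If $n\geqslant 8$ and $d\in\{3,4\}$, then $X$ is birationally
superrigid.
\end{theorem}

Our purpose is to give a simple proof of this theorem. Its hypotheses
imply that $r=n-d\geqslant 4$, and this is all we need to know about
$d$. So we prove it in a stronger form.

\begin{theorem}
\label{theorem:main}
If $n\geqslant 7$ and $r\geqslant 4$, then $X$ is birationally
superrigid.
\end{theorem}

\begin{example}
\label{example:Fermat}
For every $d\geqslant 4$, the equations
$$
\sum_{i=0}^{2d}x_{i}^{d}=0,\qquad z^{2}=\sum_{i=0}^{2d}x_{i}^{2d}
$$
define a birationally superrigid variety in $\mathbb{P}(1^{2d+1},d)$.
Indeed, at a singular point of $R$ all the nonzero numbers $x_{i}^{d}$
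would be equal, which the first equation forbids.
\end{example}

The proof in \cite{Ch06} plays the bound $2d\leqslant 8$ against a local
estimate known as the $8n^{2}$-inequality, and that estimate is the hard
part. Pukhlikov found a gap in its proof and repaired it in \cite{Pu08}.
The complete argument combines the connectedness principle, a case
analysis on a blow up, and a count of paths in the graph of a
resolution. The later papers \cite{Jo16} and \cite{EP18} on double
hypersurfaces rely on the same inequality.

We argue on $V$ instead. The norms of the members of a movable linear
system $\mathcal{M}\subset|-mK_{X}|$ span a movable linear system
$\mathcal{N}\subset|\mathcal{O}_{V}(2m)|$, and the classical
multiplicity bounds show that $(V,\frac{1}{m}\mathcal{N})$ is log
canonical outside a curve. If $(X,\frac{1}{m}\mathcal{M})$ is not
canonical, then $\frac{1}{m}\mathcal{N}$ acquires an isolated non log
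canonical point on a linear section of $V$. Nadel vanishing then
produces a nonzero section of a negative line bundle. The one thing to
check is that taking norms does not improve singularities at
ramification points. We do this in
Section~\ref{section:main-inequality} by sliding the singularity off the
ramification divisor.

Several ingredients have close predecessors. Singularities of pairs were
pushed forward along general linear projections in \cite{Pu02} and
\cite{dFEM03}. The idea of applying Nadel vanishing to a system of twice
the degree, log canonical outside a curve, is due to de Fernex
\cite{dF16} and Zhuang \cite{Zh20}; see also Koll\'ar's account
\cite{Ko18}. They use the system $2\mathcal{M}$ and have to estimate the
colength of a multiplier ideal. Passing to norms makes such an estimate
unnecessary. Lemma~\ref{lemma:small-center} is a known argument, which
appears in \S 1.1 of \cite{EP18}. To our knowledge, the use of norms
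here is new, as is Theorem~\ref{theorem:main} for $d\geqslant 5$.

\section{Preliminaries.}
\label{section:preliminaries}

This section lists the standard results that we use. All of them are
older than \cite{Ch06}.

Let $U$ be a smooth variety, $\mathcal{M}$ a nonempty linear system on
$U$, possibly a single divisor, and $c$ a positive rational number. We
call $\mathcal{M}$ movable if it has no fixed components. A prime
divisor $E$ on a smooth birational model $U'\to U$ has discrepancy
$$
a(E)=\ord_{E}(K_{U'/U})-c\,\ord_{E}(\mathcal{M})
$$
with respect to the pair $(U,c\mathcal{M})$. The image of $E$ in $U$ is
called its center.

\begin{definition}
\label{definition:centers}
A non-canonical center of $(U,c\mathcal{M})$ is the center of an
exceptional divisor $E$ with $a(E)<0$. The pair is canonical if it has
no such centers. It is log canonical at a point $P$ if
$a(E)\geqslant -1$ for every $E$ whose center contains $P$.
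\end{definition}

For holomorphic germs $g_{1},\ldots,g_{k}$ at $P$, put
$$
\lct_{P}(g_{1},\ldots,g_{k})=\sup\Big\{\lambda\geqslant 0\ \Big|\
\big(|g_{1}|^{2}+\cdots+|g_{k}|^{2}\big)^{-\lambda}\
\text{is integrable near}\ P\Big\}.
$$
Clearly this number depends only on the ideal $(g_{1},\ldots,g_{k})$,
and it does not increase when the ideal is made smaller. We write
$\lct_{P}(\mathcal{M})$ for its value on the base ideal of
$\mathcal{M}$. The pair $(U,c\mathcal{M})$ is log canonical at $P$ if
and only if $c\leqslant\lct_{P}(\mathcal{M})$ (see Proposition~1.7 in
\cite{DK01}).

\begin{remark}
\label{remark:Bertini}
Let $Y$ be a general member of a linear system $\mathcal{H}$ on $U$.
Bertini's theorem, applied on a log resolution, gives the following:
\begin{itemize}
\item if $\mathcal{H}$ is free and $Z$ is a non-canonical center of
$(U,c\mathcal{M})$, then the components of $Z\cap Y$ are non-canonical
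centers of $(Y,c\mathcal{M}|_{Y})$;
\item away from the base locus of $\mathcal{H}$, the pair
$(Y,c\mathcal{M}|_{Y})$ is log canonical wherever $(U,c\mathcal{M})$ is;
\item if $c\leqslant 1$ and $D\in\mathcal{M}$ is general, then $(U,cD)$
is log canonical wherever $(U,c\mathcal{M})$ is.
\end{itemize}
\end{remark}

We begin with the Noether--Fano criterion (see \cite{Co95} and
Chapter~2 of \cite{Pu13}).

\begin{theorem}
\label{theorem:Noether-Fano}
Let $U$ be a smooth Fano variety with
$\mathrm{Pic}(U)=\mathbb{Z}K_{U}$. If $(U,\frac{1}{m}\mathcal{M})$ is
canonical for every $m\geqslant 1$ and every movable
$\mathcal{M}\subset|-mK_{U}|$, then $U$ is birationally superrigid.
\end{theorem}

The criterion is often stated for Mori fiber spaces, but it covers all
the fibrations in our definition. Indeed, let $\mathcal{M}$ come from a
very ample system on the base of a rational fibration, and let
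$\mathcal{M}'$ be its proper transform on a resolution $U'$ of that map.
Canonicity makes $K_{U'}+\frac{1}{m}\mathcal{M}'$ $\mathbb{Q}$-linearly
equivalent to an effective divisor. Restricting to a general fiber, we
see that its Kodaira dimension is non-negative.

Next come the classical lower bounds for multiplicities. The second one
is the $4n^{2}$-inequality (see Theorem~3.1 in \cite{Co00}, Chapter~2 of
\cite{Pu13}, and Step~10.3 in \cite{Ko18}).

\begin{theorem}
\label{theorem:four}
Let $D_{1}$ and $D_{2}$ be general members of a movable linear system
$\mathcal{M}$ on $U$. Let $Z$ be the center of a divisor whose
discrepancy with respect to $(U,\frac{1}{m}\mathcal{M})$ is $a<0$. Then
\begin{itemize}
\item $\mult_{Z}(D_{1})>m$ and $\mult_{Z}(D_{2})>m$;
\item $\mult_{Z}(D_{1}\cdot D_{2})>4m^{2}$ if $a<-1$ or
$\codim(Z)\geqslant 3$.
\end{itemize}
\end{theorem}

An upper bound is provided by Proposition~5 in \cite{Pu02}, which we
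need in codimension two (see also \S 4 in \cite{dFEM03}).

\begin{theorem}
\label{theorem:multiplicity}
Let $\Gamma$ be an effective cycle of codimension $2$ on a smooth
hypersurface $V\subset\mathbb{P}^{n}$ of degree $d$, where
$n\geqslant 6$. Then $\mult_{S}(\Gamma)\leqslant\deg(\Gamma)/d$ for
every irreducible subvariety $S\subset V$ of dimension at least $2$.
\end{theorem}

We use inversion of adjunction in the following form (see \S 5.4 in
\cite{KM98} and Step~10.4 in \cite{Ko18}).

\begin{theorem}
\label{theorem:adjunction}
Suppose that a point $P$ is a non-canonical center of
$(U,c\mathcal{M})$. Let $Y$ be a smooth prime divisor through $P$ that
is not in the base locus of $\mathcal{M}$. Then
$\lct_{P}(\mathcal{M}|_{Y})<c$.
\end{theorem}

Log canonical thresholds are semicontinuous (see Theorem~0.2(3) in
\cite{DK01}). We need this only for a holomorphic one-parameter family,
a case that goes back to Varchenko.

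\begin{theorem}
\label{theorem:semicontinuity}
If holomorphic functions $f_{t}$ converge to $f$ uniformly on a
neighborhood of $P$ as $t\to 0$, then
$\lct_{P}(f)\leqslant\liminf_{t\to 0}\lct_{P}(f_{t})$.
\end{theorem}

Finally, let $N$ be an effective divisor on $U$. The zero set of the
multiplier ideal $\mathcal{J}(cN)$ consists of the points $P$ with
$\lct_{P}(N)\leqslant c$, and Nadel's vanishing theorem reads as follows
(see \S 9.4 in \cite{La04}).

\begin{theorem}
\label{theorem:Nadel}
If $L$ is a Cartier divisor on $U$ such that $L-cN$ is ample, then
$H^{1}\big(U,\mathcal{O}_{U}(K_{U}+L)\otimes\mathcal{J}(cN)\big)=0$.
\end{theorem}

\section{Main local inequality.}
\label{section:main-inequality}

Let $\phi:Y\to W$ be a double cover of smooth varieties with covering
involution $\sigma$. Take a point $P\in Y$ and put $O=\phi(P)$. Let
$g_{1},\ldots,g_{k}$ be holomorphic functions near $\phi^{-1}(O)$, and
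let $h$ be the sum of their norms, that is, the holomorphic function
near $O$ with
$$
h\circ\phi=\sum_{i=1}^{k}g_{i}\cdot(g_{i}\circ\sigma).
$$

\begin{proposition}
\label{proposition:norm}
We have $\lct_{O}(h)\leqslant\lct_{P}(g_{1},\ldots,g_{k})$.
\end{proposition}

\begin{proof}
The function $h\circ\phi$ lies in the ideal $(g_{1},\ldots,g_{k})$. This
proves the claim when $\phi$ is a local isomorphism at $P$.

Suppose that $\phi$ is ramified at $P$. Choose analytic coordinates
$(x,y)$ centered at $P$ and $(x,u)$ centered at $O$, with
$x\in\mathbb{C}^{\dim(Y)-1}$, such that $\phi(x,y)=(x,y^{2})$ and
$\sigma(x,y)=(x,-y)$. For small $t\in\mathbb{C}$, let $h_{t}$ be the sum
of the norms of the translated functions $g_{i}(x,y-t)$:
$$
h_{t}(x,y^{2})=\sum_{i=1}^{k}g_{i}(x,y-t)\,g_{i}(x,-y-t).
$$
The right hand side is even in $y$, so $h_{t}(x,u)$ is holomorphic in
$(x,u,t)$ near the origin, and $h_{0}=h$. If $t\neq 0$, then $\phi$ is a
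local isomorphism at the point $(0,t)$. Applying the first case to the
translated functions at this point, we get
$$
\lct_{(0,t^{2})}(h_{t})\leqslant\lct_{P}(g_{1},\ldots,g_{k}).
$$
It remains to apply Theorem~\ref{theorem:semicontinuity} to the
functions $f_{t}(x,u)=h_{t}(x,u+t^{2})$ at $O$.
\end{proof}

\section{Birational superrigidity.}
\label{section:superrigidity}

We now prove Theorem~\ref{theorem:main}, so let $n\geqslant 7$ and
$r\geqslant 4$. Put $H=\psi^{*}(\mathcal{O}_{V}(1))\sim-K_{X}$, and let
$\sigma$ be the covering involution of $X$. The ramification divisor of
$\psi$ is ample and isomorphic to $R$, which is a smooth complete
intersection of dimension $n-2\geqslant 5$. Hence the Lefschetz theorem
gives
$$
\mathrm{Pic}(X)=\mathbb{Z}H,\qquad H^{4}(X,\mathbb{Z})=\mathbb{Z}H^{2}.
$$

Assume that the theorem fails for $X$. By
Theorem~\ref{theorem:Noether-Fano}, there are an integer $m\geqslant 1$
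and a movable linear system $\mathcal{M}\subset|mH|$ such that
$(X,\frac{1}{m}\mathcal{M})$ has a non-canonical center $Z$. Put
$e=\dim(Z)$.

\begin{lemma}
\label{lemma:small-center}
We have $e\leqslant 1$.
\end{lemma}

\begin{proof}
Take general $D_{1},D_{2}\in\mathcal{M}$. The effective cycle
$D_{1}\cdot D_{2}$ has class $m^{2}H^{2}$. If $\codim(Z)=2$, then this
cycle contains $Z$ with coefficient greater than $m^{2}$ by
Theorem~\ref{theorem:four}. This is impossible, because the class of $Z$
is a positive integer multiple of $H^{2}$.

Thus $\codim(Z)\geqslant 3$. The cycle
$\Gamma=\psi_{*}(D_{1}\cdot D_{2})$ has degree $2dm^{2}$. Push-forward
by a finite morphism does not decrease multiplicities (see \S 4.3 in
\cite{Fu98}), so Theorem~\ref{theorem:four} gives
$$
\mult_{\psi(Z)}(\Gamma)\geqslant\mult_{Z}(D_{1}\cdot D_{2})>4m^{2}>
\deg(\Gamma)/d.
$$
Hence $e=\dim(\psi(Z))\leqslant 1$ by
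Theorem~\ref{theorem:multiplicity}.
\end{proof}

If a section $s$ of $\psi^{*}(\mathcal{O}_{V}(m))$ defines a divisor
$D\in\mathcal{M}$, then its norm $s\cdot\sigma^{*}(s)$ descends to a
section of $\mathcal{O}_{V}(2m)$ with zero set $\psi(D)$. Let
$\mathcal{N}\subset|\mathcal{O}_{V}(2m)|$ be the linear system spanned
by all these norms. It is movable, since a general $D\in\mathcal{M}$
contains no component of the preimage of a given prime divisor on $V$.

Fix a general divisor $N\in\mathcal{N}$. A scalar multiple of a norm is
again a norm, so $N$ has an equation of the form
\begin{equation}
\label{equation:N}
\sum_{i=1}^{k}s_{i}\cdot\sigma^{*}(s_{i})=0,
\end{equation}
where the sections $s_{1},\ldots,s_{k}$ define members of $\mathcal{M}$.

\begin{lemma}
\label{lemma:outside-curve}
The pair $(V,\frac{1}{m}N)$ is log canonical outside a closed subset
$\Sigma\subset V$ of dimension at most $1$.
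\end{lemma}

\begin{proof}
By Remark~\ref{remark:Bertini}, it is enough to prove this for
$(V,\frac{1}{m}\mathcal{N})$. Let $S$ be an irreducible component of the
locus where this pair is not log canonical. For general
$N_{1},N_{2}\in\mathcal{N}$, Theorem~\ref{theorem:four} gives
$$
\mult_{S}(N_{1}\cdot N_{2})>4m^{2}=\deg(N_{1}\cdot N_{2})/d.
$$
Hence $\dim(S)\leqslant 1$ by Theorem~\ref{theorem:multiplicity}.
\end{proof}

Let $V'=V$ if $e=0$, and let $V'$ be a general hyperplane section of $V$
if $e=1$. Put $X'=\psi^{-1}(V')$, choose a point $P\in Z\cap X'$, and
put $O=\psi(P)$. Let $W$ be a general hyperplane section of $V'$ through
$O$, and put $Y=\psi^{-1}(W)$.

A general hyperplane through $O$ is transversal to the smooth varieties
$V'$ and $R\cap V'$, so $W$ and $Y$ are smooth. By generality, $W$ is
not contained in $N$, the set $\Sigma\cap W$ is finite, and $Y$ is not
in the base locus of $\mathcal{M}$. Put $N_{W}=N|_{W}$.

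\begin{lemma}
\label{lemma:isolated}
The set of points $Q\in W$ with $\lct_{Q}(N_{W})<\frac{1}{m}$ is finite
and contains $O$.
\end{lemma}

\begin{proof}
This set lies in $(\Sigma\cap W)\cup\{O\}$ by
Lemma~\ref{lemma:outside-curve} and Remark~\ref{remark:Bertini}, so it
is finite.

Trivialize $\mathcal{O}_{V}(m)$ near $O$. The sections $s_{i}$ in
\eqref{equation:N} then restrict to functions $g_{i}$ on $Y$ near
$\psi^{-1}(O)$. These functions lie in the base ideal of
$\mathcal{M}|_{Y}$, and the sum of their norms is a local equation of
$N_{W}$. By Remark~\ref{remark:Bertini}, the point $P$ is a
non-canonical center of $(X',\frac{1}{m}\mathcal{M}|_{X'})$. Therefore
$$
\lct_{O}(N_{W})\leqslant\lct_{P}(g_{1},\ldots,g_{k})\leqslant
\lct_{P}(\mathcal{M}|_{Y})<\frac{1}{m},
$$
where the first inequality is Proposition~\ref{proposition:norm} and the
last one is Theorem~\ref{theorem:adjunction}.
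\end{proof}

Choose a rational number $c$ with $\lct_{O}(N_{W})<c<\frac{1}{m}$. By
Lemma~\ref{lemma:isolated}, the ideal $\mathcal{J}(cN_{W})$ defines a
nonempty finite subscheme $T\subset W$. Let $L$ be twice a hyperplane
section of $W$. Then $L-cN_{W}\sim_{\mathbb{Q}}(1-cm)L$ is ample, so
Theorem~\ref{theorem:Nadel} shows that the restriction map
$$
H^{0}\big(W,\mathcal{O}_{W}(K_{W}+L)\big)\longrightarrow
H^{0}\big(T,\mathcal{O}_{T}(K_{W}+L)\big)\neq 0
$$
is surjective. On the other hand, $K_{V}\sim\mathcal{O}_{V}(-r-1)$, and
$W$ is cut out on $V$ by $e+1$ hyperplanes. By adjunction,
$$
\mathcal{O}_{W}(K_{W}+L)\cong\mathcal{O}_{W}(e+2-r).
$$
Since $e\leqslant 1$ and $r\geqslant 4$, this line bundle has no nonzero
sections. This contradiction proves Theorem~\ref{theorem:main}, and with
it Theorem~\ref{theorem:Cheltsov}.

\begin{thebibliography}{99}

\bibitem{Ch06}
I.\,Cheltsov, \emph{Double cubics and double quartics},
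Math. Z. \textbf{253} (2006), 75--86.

\bibitem{Co95}
A.\,Corti, \emph{Factoring birational maps of threefolds after
Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{Co00}
A.\,Corti, \emph{Singularities of linear systems and $3$-fold birational
geometry}, London Math. Soc. Lecture Note Ser. \textbf{281} (2000),
259--312.

\bibitem{dF16}
T.\,de Fernex, \emph{Erratum to: Birationally rigid hypersurfaces},
Invent. Math. \textbf{203} (2016), 675--680.

\bibitem{dFEM03}
T.\,de Fernex, L.\,Ein, M.\,Musta\c{t}\u{a}, \emph{Bounds for log
canonical thresholds with applications to birational rigidity},
Math. Res. Lett. \textbf{10} (2003), 219--236.

\bibitem{DK01}
J.-P.\,Demailly, J.\,Koll\'ar, \emph{Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 525--556.

\bibitem{EP18}
T.\,Eckl, A.\,Pukhlikov, \emph{Effective birational rigidity of Fano
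double hypersurfaces}, arXiv:1812.10980.

\bibitem{Fu98}
W.\,Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Jo16}
E.\,Johnstone, \emph{Birationally rigid singular double quadrics and
double cubics}, arXiv:1604.02560.

\bibitem{Ko18}
J.\,Koll\'ar, \emph{The rigidity theorem of
Fano--Segre--Iskovskikh--Manin--Pukhlikov--Corti--Cheltsov--de
Fernex--Ein--Musta\c{t}\u{a}--Zhuang}, arXiv:1807.00863.

\bibitem{KM98}
J.\,Koll\'ar, S.\,Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{La04}
R.\,Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem{Pu00}
A.\,Pukhlikov, \emph{Birationally rigid Fano double hypersurfaces},
Sb. Math. \textbf{191} (2000), 883--908.

\bibitem{Pu02}
A.\,Pukhlikov, \emph{Birationally rigid Fano hypersurfaces},
Izv. Math. \textbf{66} (2002), 1243--1269.

\bibitem{Pu08}
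A.\,Pukhlikov, \emph{On the $8n^{2}$-inequality}, arXiv:0811.0183.

\bibitem{Pu13}
A.\,Pukhlikov, \emph{Birationally rigid varieties}, Math. Surveys
Monogr. \textbf{190}, Amer. Math. Soc., 2013.

\bibitem{Zh20}
Z.\,Zhuang, \emph{Birational superrigidity and K-stability of Fano
complete intersections of index one} (with an appendix written jointly
with C.\,Stibitz), Duke Math. J. \textbf{169} (2020), 2205--2229.

\end{thebibliography}

\end{document}
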